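\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Fl{{\rm Flags}(\C^n)}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cY{{\mathcal Y}}
\newcommand\sC{{\mathsf C}}
\newcommand\sU{{\mathsf U}}
\newcommand\sV{{\mathsf V}}
\newcommand\sW{{\mathsf W}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Rep{Rep}

\begin{document}
\pagestyle{plain}

\title{A point count for $K$-theory Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any three permutations we attach a square system of polynomial equations
depending on $n-1$ small parameters. We prove that the number of solutions
that stay bounded as the parameters tend to zero is, up to the expected sign,
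the corresponding structure constant of $K(\Fl)$ in the basis of Schubert
structure sheaves. This is a subtraction-free enumerative formula with no
restriction on the permutations. It also proves Brion's sign theorem in type
$A$ without Kawamata--Viehweg vanishing. The main step is a dimension
estimate for general representations of a star-shaped quiver.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Fl$ for the variety of complete flags $V=(V_1\subset\dots\subset V_n)$
in $\C^n$, and $X_\sigma$ for the Schubert variety of codimension
$\ell(\sigma)$ indexed by $\sigma\in S_n$. Multiplying structure sheaves in
$K(\Fl)$ defines the {\bf Schubert structure constants}:
\[
[\cO_{X_\sigma}]\cdot[\cO_{X_\rho}]
=\sum_{\pi\in S_n}C_{\sigma,\rho}^{\pi}\,[\cO_{X_\pi}].
\]
Put $d=\ell(\pi)-\ell(\sigma)-\ell(\rho)$. For $d=0$ these are the structure
constants of cohomology, and each is the number of points in which three
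general Schubert varieties meet. For $d>0$, A.~Buch conjectured and
M.~Brion~\cite{Br1} proved that $(-1)^dC_{\sigma,\rho}^\pi\ge0$. Brion uses the
Kawamata--Viehweg theorem to identify this number with the dimension of a
cohomology group. His argument does not exhibit a set of that size.

The problem of finding a subtraction-free formula for all
$C_{\sigma,\rho}^\pi$ is the starting point of A.~Knutson and
A.~Yong~\cite{KY}. They solve it for truncation Schubert problems, extending
rules of M.~Kogan~\cite{Ko} and Buch~\cite{Bu}. Later work covers Pieri
products~\cite{LS}, flag varieties with at most three steps~\cite{KZ1}, and
permutations with separated or almost separated descents~\cite{Hu,KZ3}. For
arbitrary permutations, recent progress has been in cohomology.
I.~Pak and C.~Robichaux~\cite{PR} decide vanishing in probabilistic polynomial
time, and R.~Hodges and H.~Yin~\cite{HY} place the constants in
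$\#{\rm P}/{\rm poly}$. Both results begin with the fact that the constants
count points. We know of no comparable description of $C_{\sigma,\rho}^\pi$
when $d>0$.

Our main result (Theorem~\ref{thm:main}) gives one for every $\sigma,\rho,\pi$.
We take a flag in the $d$-dimensional intersection of three general Schubert
varieties, choose vectors in certain of its subspaces, and impose linear
equations on these vectors. The equations involve small parameters, and
$(-1)^dC_{\sigma,\rho}^\pi$ is the number of solutions that do not escape as the
parameters tend to zero. Every such solution is counted exactly once.

We should say plainly what this does not achieve. The formula is enumerative,
like the classical one for $d=0$. It is not a rule in terms of tableaux or
puzzles, and it does not show that $|C_{\sigma,\rho}^\pi|$ lies in
$\#{\rm P}$, which is open even for $d=0$.

The proof has three steps. First we rewrite $(-1)^dC_{\sigma,\rho}^\pi$ as the
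Euler number of a vector bundle (Theorem~\ref{thm:chern}). The change of
variables used here is of a familiar kind; compare the passage from
Grothendieck to Schubert polynomials in~\cite{Le} and the exceptional
isomorphisms of~\cite{BEST}. The bundle is not globally generated, and its
natural sections can vanish in excess dimension. The second and main step
(Theorem~\ref{thm:dim}) shows that the excess disappears once the lower part
of the flag is forgotten. It is modeled on the dimension counts of
A.~Schofield~\cite{Sc} and P.~Belkale~\cite{Be}; see also~\cite{DSW}. For
flags, such a count has an error term. We show that this term enters twice
with opposite signs. Last, we perturb the section one subspace at a time,
from the top of the flag down.

The first step also shows that, after one twist by a line bundle, the
$K$-theoretic constants are positive combinations of the cohomological ones
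(Corollary~\ref{cor:twist}).

\section{Decorated flags and the main result}

Let $n\ge2$ and $N=\binom n2$. For $w\in S_n$ put
$r_w(j,a)=\#\{h\le j: w(h)\le a\}$. Given a flag $F$, the Schubert variety
\[
\Omega_w(F)=\{V:\ \dim (V_j\cap F_a)\ge r_w(j,a)\text{ for all }j,a\}
\]
has dimension $\ell(w)$, and its open cell $\Omega_w^\circ(F)$ is defined by
the corresponding equalities. Thus $X_\sigma=\Omega_{w_0\sigma}(F)$.

Fix $\sigma,\rho,\pi\in S_n$ and three flags $F^1,F^2,F^3$. Set
$w_1=w_0\sigma$, $w_2=w_0\rho$, $w_3=\pi$, so that
$d=\sum_i\ell(w_i)-2N$. Define
\begin{equation}\label{eq:theta}
\theta_i(j)=w_i(j+1)-1\quad(i=1,2;\ 0\le j<n),\qquad
\theta_3(j)=w_3(j)\quad(1\le j\le n).
\end{equation}
A {\bf decorated flag} is a pair $(V,x)$, where
$V\in\bigcap_i\Omega_{w_i}(F^i)$ and $x=(x^i_j)$ is a family of vectors
\[
x^i_j\in V_j\cap F^i_{\theta_i(j)},
\]
one for each pair $(i,j)$ in (\ref{eq:theta}). (The vectors with $j=0$ are
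zero.) Call it {\bf interior} if $V$ lies in the three open cells. For general
$F^i$, the interior decorated flags form a smooth variety of dimension $n+N$,
possibly empty.

Next choose scalars $\alpha=(\alpha^i_{hj})$, for $i=1,2,3$ and
$1\le h\le j<n$, and form the vectors
\[
y_j=\sum_{i=1}^3\ \sum_{h=1}^j\alpha^i_{hj}\,x^i_h\ \in V_j\qquad(1\le j<n).
\]
Finally, choose a linear map $\Phi_0$ from the space of all families $x$ to
$\C^n$, linear maps $\Phi_j:\C^n\to\C^j$ for $1\le j<n$, and vectors
$q_0\in\C^n$ and $q_j\in\C^j$. Our system of $n+N$ equations is
\begin{equation}\label{eq:system}
\Phi_0(x)=q_0,\qquad \Phi_j(y_j)=\eps_j\,q_j\quad(1\le j<n).
\end{equation}

All of these data will be {\bf general}. This means that we choose
$(F^i,\alpha)$, $(\Phi_0,q_0)$, $(\Phi_{n-1},q_{n-1}),\dots,(\Phi_1,q_1)$ in
this order, each outside a proper Zariski closed set depending on the earlier
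choices. We write $\eps_1\ll\dots\ll\eps_{n-1}\ll1$ to mean that the $\eps_j$ are
positive, $\eps_{n-1}$ is small enough, $\eps_{n-2}$ is small enough in terms
of $\eps_{n-1}$, and so on.

A solution can escape in two ways: $x$ can go to infinity, or some $V_j$ can
come close to meeting $\ker\Phi_j$. To measure the second, put
\[
\mu_j(V)=\sup_{0\ne v\in V_j}\frac{|v|}{|\Phi_j(v)|}\ \in(0,\infty].
\]
Call $(V,x)$ {\bf $\Lambda$-bounded} if $|x|<\Lambda$ and $\mu_j(V)<\Lambda$
for $1\le j<n$.

\begin{Theorem}\label{thm:main}
Let $\sigma,\rho,\pi\in S_n$ be arbitrary. Fix general data, then a
sufficiently large $\Lambda$, and then $\eps_1\ll\dots\ll\eps_{n-1}\ll1$.
The interior solutions of {\rm(\ref{eq:system})} are finite in number and
nondegenerate, and
\[
(-1)^{d}\,C_{\sigma,\rho}^{\pi}
=\mbox{ the number of $\Lambda$-bounded interior solutions of
{\rm(\ref{eq:system})}.}
\]
In particular $(-1)^dC_{\sigma,\rho}^\pi\ge0$.
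\end{Theorem}

Sometimes no limit is needed. The {\bf limit system} is
\begin{equation}\label{eq:limit}
\Phi_0(x)=q_0,\qquad y_1=\dots=y_{n-1}=0.
\end{equation}
Call $(V,x)$ {\bf spanning} if, for each $j<n$, the vectors $x^i_h$ with
$h\le j$ span $V_j$.

\begin{Corollary}\label{cor:limit}
For general data, $(-1)^dC_{\sigma,\rho}^\pi$ is at least the number of
spanning interior solutions of {\rm(\ref{eq:limit})}. Equality holds if every
decorated flag satisfying {\rm(\ref{eq:limit})} is spanning.
\end{Corollary}

\begin{Example}
Let $\sigma=213$, $\rho=132$, $\pi=321$, so $d=1$. The Schubert conditions are
$V_1\subset F^1_2$ and $F^2_1\subset V_2$. The vectors that can be nonzero are
\[
x^1_1,\ x^3_1\in V_1,\qquad x^2_2\in F^2_1,\qquad
x^3_2\in V_2\cap F^3_2,\qquad x^3_3\in F^3_1 .
\]
The equation $y_1=0$ makes $x^3_1$ a fixed multiple of $x^1_1$. Since
$\C^3=F^2_1\oplus F^3_2$, the equation $y_2=0$ then determines $x^2_2$ and
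$x^3_2$. So $x$ ranges over a vector space of dimension $3$, with coordinates
$(x^1_1,x^3_3)\in F^1_2\oplus F^3_1$, and $\Phi_0(x)=q_0$ selects one point.
This solution is spanning, and $C_{213,132}^{321}=-1$.
\end{Example}

\begin{Example}
Regard the same permutations as elements of $S_4$. Now $V_3=F^3_3$, and inside
$V_3$ we find the configuration of Example~1. There is one new vector,
$x^3_4\in\C^4$. The map $x\mapsto y_3$ sends the $3$-dimensional space of
Example~1 isomorphically onto $V_3$. Hence the limit system kills every vector
except $x^3_4$, and it has a whole ${\mathbb P}^1$ of solutions $V$.

Replacing $y_3=0$ by $\Phi_3(y_3)=\eps_3q_3$ leaves one solution, in which
$x^1_1$ has size proportional to $\eps_3$. It persists when $\eps_2$ and
$\eps_1$ are made positive, and it becomes the bounded solution counted by
Theorem~\ref{thm:main}.
\end{Example}

Our last statement concerns the line bundle
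${\mathcal L}=\bigotimes_{j<n}\det V_j$. Let
$\widetilde C_{\sigma,\rho}^\pi$ denote the structure constants of $K(\Fl)$ in
the basis $\{[\cO_{X_\sigma}\otimes{\mathcal L}]\}$.

\begin{Corollary}\label{cor:twist}
There are nonnegative integers $a_\sigma^{\sigma'}$ and $b^\pi_{\pi'}$, given by
functions in $\#{\rm P}$, such that
\[
(-1)^d\,\widetilde C_{\sigma,\rho}^{\pi}
=\sum_{\ell(\pi')=\ell(\sigma')+\ell(\rho')}
a_\sigma^{\sigma'}\,a_\rho^{\rho'}\,b^\pi_{\pi'}\,C_{\sigma',\rho'}^{\pi'}.
\]
Thus any positive rule for cohomology yields one for $\widetilde C$.
By~\cite{HY}, $|\widetilde C|$ lies in $\#{\rm P}/{\rm poly}$.
\end{Corollary}

\section{Proof of Theorem~\ref{thm:main} and the corollaries}

We first recall a model of the Bott--Samelson resolution (cf.~\cite{Ma}). Let
$Z_w(F)$ be the variety of arrays $(V_{j,a})_{0\le j,a\le n}$ of subspaces of
$\C^n$, increasing in both indices, with $\dim V_{j,a}=r_w(j,a)$ and
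$V_{n,a}=F_a$. It maps to $\Omega_w(F)$ by $V_j=V_{j,n}$.

Choose the spaces $V_{j-1,a}$ in order of decreasing $j$ and increasing $a$.
Each lies between $V_{j-1,a-1}$ and $V_{j,a}$. There is a ${\mathbb P}^1$ of
choices when $w(j)<a$ and $w^{-1}(a)<j$, and a single choice otherwise. The
boundary $\partial Z$ is the sum of the divisors $\{V_{j-1,a}=V_{j,a-1}\}$ over
the pairs $(j,a)$ of the first kind. For fixed $j$, these divisors make up the
zero divisor of the composite map of line bundles
\[
V_{j,w(j)}/V_{j-1,w(j)}\to V_{j,w(j)+1}/V_{j-1,w(j)+1}\to\dots\to V_j/V_{j-1}.
\]
Since $V_{j-1,w(j)}=V_{j-1,w(j)-1}$ and $\bigotimes_jV_j/V_{j-1}$ is trivial,
\begin{equation}\label{eq:boundary}
\cO(-\partial Z)=\bigotimes_j V_{j,w(j)}/V_{j-1,w(j)-1}.
\end{equation}

We use three standard facts~\cite{Br2}. The map $Z_w(F)\to\Omega_w(F)$ is an
isomorphism over the open cell. It pushes $[\cO]$ to $[\cO_{\Omega_w}]$, and
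$[\cO(-\partial Z)]$ to the class $\xi_w$ of the ideal sheaf of the boundary of
$\Omega_w$. Finally, $\chi([\cO_{X_\sigma}]\cdot\xi_w)=\delta_{\sigma,w}$.

Let $Y$ be the fiber product over $\Fl$ of the three varieties $Z_{w_i}(F^i)$,
with tautological bundles $V^i_{j,a}$. By Kleiman transversality~\cite{Kl}, it
is smooth of pure dimension $d$ or empty, and its part over the open cells is
dense. The projection formula gives
\begin{equation}\label{eq:chi}
C_{\sigma,\rho}^\pi=\chi\big(Y,\cO(-\partial Z_{w_3})\big),\qquad
\widetilde C_{\sigma,\rho}^\pi
=\chi\big(Y,\cO(-\partial Z_{w_3})\otimes{\mathcal L}\big).
\end{equation}
On $Y$ consider the vector bundles
\[
\cS=\bigoplus_{j<n}V_j,\qquad \cR=\bigoplus_{i,j}V^i_{j,\theta_i(j)}.
\]
Their ranks are $N$ and $n+N-d$, because
$\sum_jr_w(j-1,w(j)-1)=N-\ell(w)$ and $r_w(j,w(j))=r_w(j-1,w(j)-1)+1$.

\begin{Theorem}\label{thm:chern}
With $c$ denoting the total Chern class,
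\[
(-1)^dC_{\sigma,\rho}^\pi=\int_Y\frac{c(\cS)}{c(\cR)},\qquad
(-1)^d\widetilde C_{\sigma,\rho}^\pi=\int_Y\frac1{c(\cR)}.
\]
\end{Theorem}

\begin{proof}
Consider the quiver with vertices $(i,a)$, for $1\le i\le3$ and $1\le a\le n$,
and arrows $(i,a)\to(i,a+1)$, in which the three vertices $(i,n)$ are identified
to one {\bf center}. The flags define a representation $M$ with
$M_{(i,a)}=F^i_a$, and $Y$ is a variety of flags of subrepresentations of $M$.
It lies in the product ${\mathcal A}$, over all vertices $v$, of the varieties
of partial flags $(V_{j,v})_j$ in $M_v$.

For vertices $s,t$, let ${\mathcal H}_{st}$ be the quotient of $\Hom(M_s,M_t)$
by the maps that preserve the flags. This bundle on ${\mathcal A}$ is filtered
with quotients $\Hom(V_{j,s}/V_{j-1,s},\,M_t/V_{j,t})$. We have
$T{\mathcal A}=\bigoplus_v{\mathcal H}_{vv}$, and $Y$ is the zero scheme of a
section of ${\mathcal N}=\bigoplus_{s\to t}{\mathcal H}_{st}$.

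In $T{\mathcal A}-{\mathcal N}$, replace each of these quotients $\Hom(A,B)$ by
$({\rm rank}\,B)\cdot A$, and call the result ${\mathcal E}$. The center
contributes $\sum_j(n-j)(V_j-V_{j-1})=\cS$. Now let $a=w_i(h)-1$. The rank of
$F^i_{a+1}/V^i_{j,a+1}$ exceeds that of $F^i_a/V^i_{j,a}$ by $1$ if $j<h$, and
by $0$ otherwise. So the vertex $(i,a)$ and its outgoing arrow contribute
$-V^i_{h-1,a}$. Therefore
\begin{equation}\label{eq:E}
{\mathcal E}=\cS-\sum_{i=1}^3\sum_{h=1}^nV^i_{h-1,\,w_i(h)-1}.
\end{equation}
This class has rank $d$, so the section cutting out $Y$ is regular.

A maximal torus of $\prod_vGL(M_v)$ acts on ${\mathcal A}$ with finitely many
fixed points $p$. At such a point, each weight of ${\mathcal H}_{st}$ is a ratio
$\zeta'/\zeta$ of a weight $\zeta'$ of $M_t$ and a weight $\zeta$ of $M_s$. Let
${\mathcal D}$ be an integer combination of tautological bundles. By the Koszul
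resolution and localization in $K$-theory, $\chi(Y,\det{\mathcal D})$ is the
value at the identity of the Laurent polynomial
\[
\sum_p(\det{\mathcal D})_p\,
\frac{\prod_{{\mathcal N}_p}(1-\zeta/\zeta')}
{\prod_{T_p{\mathcal A}}(1-\zeta/\zeta')}.
\]
Substitute $\zeta=1/(1-z)$ for each weight $\zeta$ of each $M_v$. Then
$1-\zeta/\zeta'=\zeta\,(z'-z)$, and the sum becomes
\[
\sum_p\det({\mathcal D}-{\mathcal E})_p\,
\frac{\prod_{{\mathcal N}_p}(z'-z)}{\prod_{T_p{\mathcal A}}(z'-z)}.
\]
Read the $z$'s as equivariant parameters in cohomology. For a tautological
bundle $A$ we have $(\det A)_p=1/c(A^*)_p$. So the last sum is the localization
formula for
$\int_{\mathcal A}c_{\rm top}({\mathcal N})\,c({\mathcal E}^*-{\mathcal D}^*)$.
Setting $z=0$ gives
\[
\chi(Y,\det{\mathcal D})=\int_Yc({\mathcal E}^*-{\mathcal D}^*)
=(-1)^d\int_Yc({\mathcal E}-{\mathcal D}).
\]
Take ${\mathcal D}=\sum_j(V^3_{j,w_3(j)}-V^3_{j-1,w_3(j)-1})$, so that
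${\mathcal E}-{\mathcal D}=\cS-\cR$. By (\ref{eq:boundary}) and (\ref{eq:chi})
this gives the first formula. Adding $\cS$ to ${\mathcal D}$ gives the second.
\end{proof}

The factor $c(\cS)$ has alternating signs, and the next result is what controls
it. Imposing $y_1=\dots=y_k=0$ ought to leave a variety of dimension
\[
m_k=n+N-(1+\dots+k)=n+\sum_{k<j<n}j.
\]
Example~2 shows that this can fail. It becomes true if we forget
$V_1,\dots,V_{k-1}$.

\begin{Theorem}\label{thm:dim}
Let $1\le k<n$, and let $F^i$ and $\alpha$ be general. Let $\Sigma_k$ be the
set of tuples $(V_k,\dots,V_{n-1},x)$ that come from a decorated flag $(V,x)$
with $y_1=\dots=y_k=0$. Then $\dim\Sigma_k\le m_k$.
\end{Theorem}

We need a lemma from linear algebra. Suppose that
$V\in\bigcap_i\Omega^\circ_{u_i}(F^i)$, where $u_i\le w_i$ in Bruhat order and
the flags $F^i$ are arbitrary. Put
\[
d'=\sum_i\ell(u_i)-2N,\qquad r=\sum_{i,j}\dim\big(V_j\cap F^i_{\theta_i(j)}\big).
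\]
Let $U_1\subseteq\dots\subseteq U_n$ be subspaces with $U_j\subseteq V_j$ for all
$j$ and $U_j=V_j$ for $j>k$. Set $K_j=V_j/U_j$, and let $K^i_{j,a}\subseteq K_j$
be the image of $V_j\cap F^i_a$. Write $\iota$ for the natural maps
$K_h\to K_j$, $h\le j$. An upper triangular matrix $\beta$ acts on
$S=K_1\oplus\dots\oplus K_k$ by
$(\beta g)_j=\sum_{h\le j}\beta_{hj}\,\iota(g_h)$. The formula for the $y_j$
thus defines a linear map
\[
\alpha_K:\ \bigoplus_{i,j}K^i_{j,\theta_i(j)}\longrightarrow S.
\]
Let $\kappa$ be the dimension of its cokernel for general $\alpha$.

\begin{Lemma}\label{lem:coker}
Take any flags $\bar F^i$ and any
$\bar V\in\bigcap_i\Omega^\circ_{u_i}(\bar F^i)$. Let $H$ be the space of
families of linear maps $\psi_j:K_j\to\C^n/\bar V_j$ $(1\le j\le n)$ that
commute with the natural maps from level $j$ to level $j+1$, send each
$K^i_{j,a}$ into the image of $\bar F^i_a$, and have $\psi_k=0$. Then
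\[
\kappa+r\le n+N-d'+\dim H .
\]
\end{Lemma}

\begin{proof}
Put $A_i=\bigoplus_jK^i_{j,\theta_i(j)}\subseteq S$. Then $\kappa$ is the least
codimension of $\sum_i\beta_iA_i$ over invertible upper triangular $\beta_i$.
By semicontinuity, this least codimension does not decrease when $A_i$ is
replaced by a limit of its translates.

\emph{Step 1: reduction to $w_i=u_i$.} We can pass from $w_i$ to $u_i$ by
repeatedly exchanging two entries that are in decreasing order. Such a move
exchanges values $\theta_i(h)=b$ and $\theta_i(l)=a$, where $h<l$ and $b>a$. It
increases $r$ by
\[
e=\dim\ (V_l\cap F^i_b)\big/(V_h\cap F^i_b+V_l\cap F^i_a).
\]
We claim that a limit of translates of the old $A_i$ contains a subspace of the
new $A_i$ of codimension at most $e$. If $h=0$ or $l>k$, the old $A_i$ itself
does. Otherwise let $\beta_t$ send $g\in K_h$ to $tg+\iota(g)\in K_h\oplus K_l$
and fix the other summands. The limit of $\beta_tA_i$ as $t\to0$ contains
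$K^i_{h,a}$, the subspace $\iota(K^i_{h,b})+K^i_{l,a}$ of $K^i_{l,b}$, and the
unchanged summands. This proves the claim.

Hence $\kappa+r$ does not decrease under these moves, and we may assume that
$w_i=u_i$. Then $r=n+N-d'$, and we must show that $\kappa\le\dim H$.

\emph{Step 2: shifting the third summand.} Put
$A^0_i=\bigoplus_jK^i_{j,\,u_i(j+1)-1}$, so that $A^0_i=A_i$ for $i=1,2$. Define
$\nu:S\to S$ by $(\nu g)_j=\iota(g_{j-1})$. Since
$V_j=V_{j-1}+V_j\cap F^3_{u_3(j)}$, we have $\nu(S)+A_3=S$. Therefore the
translates $(t+\nu)^{-1}A_3$ converge to $\nu^{-1}(A_3)$ as $t\to0$. This limit
contains $A^0_3$ and the last summand $K_k$, which every $\beta$ preserves. So
for all invertible upper triangular $\beta_i$,
\begin{equation}\label{eq:kappa}
\kappa\le{\rm codim}_S\Big(K_k+\sum_i\beta_iA^0_i\Big).
\end{equation}

\emph{Step 3: identification of $H$.} Choose a basis $e_1,\dots,e_n$ adapted to
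$\bar V$. The commuting families $(\psi_j)$ correspond to the functionals
$\lambda=(\lambda_h)\in S^*$, by the formula
\[
\psi_j(g)=\sum_{h=j}^k\lambda_h(\iota g)\,e_{h+1}.
\]
A change of adapted basis replaces $\lambda$ by $\lambda\circ\beta$, with $\beta$
invertible and upper triangular. We have $\psi_k=0$ exactly when $\lambda$ kills
$K_k$. For a given $i$ we can choose the basis with
$e_h\in\bar F^i_{u_i(h)}$. In that basis, the conditions involving $\bar F^i$
say that $\lambda$ kills $A^0_i$. So $H$ is the annihilator of one of the
subspaces in (\ref{eq:kappa}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Given a decorated flag with $y_1=\dots=y_k=0$, define $U_j$ for $j\le k$ as the
span of the $x^i_h$ with $h\le j$, and put $U_j=V_j$ for $j>k$. Intersecting $U$
and $V$ with the $F^i_a$ gives two flags of subrepresentations of $M$. The
{\bf type} of $(V,x)$ is the list of relative positions of these two flags, one
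at each vertex. There are finitely many types, so we fix one. It determines
permutations $u_i\le w_i$ as above.

\emph{The complexes.} Fix the spaces $M_v$, and in each of them a pair of flags
$U_{j,v}\subseteq V_{j,v}$ of the given type. Let $\Rep$ be the vector space of
all representations on the $M_v$, and $\Rep'$ the subspace of those preserving
both flags. For $M_1,M_2\in\Rep'$ there is a two-term complex
\[
\sC(M_1,M_2):\quad\bigoplus_v\Hom(M_v,M_v)\longrightarrow
\bigoplus_{s\to t}\Hom(M_s,M_t),\qquad
\varphi\mapsto M_2\varphi_s-\varphi_tM_1,
\]
in degrees $0$ and $1$. Let $\sU$, $\sV$, $\sW$ be the subcomplexes of maps
that, for every $j$, send $U_j$ into $U_j$, $V_j$ into $V_j$, and $U_j$ into
$V_j$, respectively. Both $\sU$ and $\sV$ lie in $\sW$. Put
\[
{\mathsf P}=\sV/(\sU\cap\sV),\qquad {\mathsf Q}=\sU/(\sU\cap\sV),\qquad
{\mathsf E}=\sW/(\sU+\sV).
\]
There are exact sequences
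\begin{equation}\label{eq:exact}
0\to{\mathsf P}\to\sW/\sU\to{\mathsf E}\to0,\qquad
0\to{\mathsf Q}\to\sW/\sV\to{\mathsf E}\to0 .
\end{equation}
The Euler characteristics of these complexes do not depend on $(M_1,M_2)$. Let
$\eta$ be the generic, hence least, value of $h^0({\mathsf E}(M_1,M_2))$. This
is the error term mentioned in the introduction. For ${\mathsf Q}$ and
$\sW/\sV$, write $H^0_*$ for the space of classes in $H^0$ whose component at
the center preserves $V_k$. Let $f=\dim H^0_*({\mathsf Q}(M,M))$ for general
$M\in\Rep'$.

Call $M\in\Rep'$ {\bf admissible} if its arrows are injective and each
$U_{j,v}$ and $V_{j,v}$ is the full preimage of the corresponding subspace at
the center. This is an open condition, and it holds for the representations
coming from decorated flags.

\emph{A dimension count.} Now let the flags $U,V$ vary as well. The admissible
triples $(M,U,V)$ of the given type form an open subset ${\mathcal T}$ of a
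homogeneous vector bundle with fiber $\Rep'$. So ${\mathcal T}$ is smooth and
irreducible, and
\[
\dim{\mathcal T}-\dim\Rep=\chi\big(\sC/(\sU\cap\sV)\big)=d'+\chi({\mathsf P}).
\]
Here we used $\chi(\sC/\sV)=d'$, which is the rank of (\ref{eq:E}) with $u_i$ in
place of $w_i$. The kernel of the differential of $(M,U,V)\mapsto(M,U,V_k)$,
where $V_k$ is taken at the center only, is $H^0_*({\mathsf Q}(M,M))$. By
generic smoothness, the image of this map has dimension $\dim{\mathcal T}-f$.

Given $(M,U)$, the vector $x^i_j$ lies in $U_j\cap F^i_{\theta_i(j)}$. For
$j\le k$ the vectors $x^i_h$ with $h\le j$ span $U_j$. So $y_j=0$ imposes
$\dim U_j$ independent linear conditions on the scalars $\alpha^i_{hj}$, and
different $j$ involve different scalars. Put
\[
\delta(U)=\sum_{i,j}\dim\big(U_j\cap F^i_{\theta_i(j)}\big)-\sum_{j\le k}\dim U_j,
\]
and define $\delta(V)=r-(1+\dots+k)$ in the same way. We may assume that our
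type occurs for general $(M,\alpha)$. Its contribution to $\Sigma_k$ then has
dimension at most
\begin{equation}\label{eq:D}
D=d'+\chi({\mathsf P})-f+\delta(U).
\end{equation}

Fix a general $M\in\Rep'$, form $K=V/U$ from it, and then choose a general
$\alpha$. Comparing the source and target of $\alpha_K$ gives
\begin{equation}\label{eq:index}
\delta(V)-\delta(U)=\dim\ker\alpha_K-\kappa .
\end{equation}
We estimate the two terms on the right by comparing $M$ with two other
representations of the same type.

\emph{The kernel.} Our type occurs for this $\alpha$. So there is an admissible
$M'\in\Rep'$ carrying a family $x'$ that spans $U_1,\dots,U_k$ and satisfies
$y_1=\dots=y_k=0$. A class $\varphi\in H^0((\sW/\sU)(M',M))$ is a compatible
family of maps $U_{j,v}\to V_{j,v}/U_{j,v}$ intertwining $M'$ with $M$. Hence
$\varphi(x')\in\ker\alpha_K$.

If $\varphi(x')=0$, then $\varphi$ vanishes at the center, because $x'$ spans
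$U_j$ for $j\le k$ and $K_j=0$ for $j>k$. It then vanishes at every vertex,
because $V_{j,v}/U_{j,v}$ injects into $K_j$ when $M$ is admissible. Thus
$\dim\ker\alpha_K\ge h^0(\sW/\sU)$. By (\ref{eq:exact}),
$h^1(\sW/\sU)\ge h^1({\mathsf E})$, and so
\begin{equation}\label{eq:ker}
\dim\ker\alpha_K\ \ge\ \chi({\mathsf P})+\chi({\mathsf E})+h^1({\mathsf E})
\ =\ \chi({\mathsf P})+h^0({\mathsf E})\ \ge\ \chi({\mathsf P})+\eta .
\end{equation}

\emph{The cokernel.} Choose a general $\bar M\in\Rep'$, and apply
Lemma~\ref{lem:coker} with the flags that it defines. An element of $H$ gives,
at each vertex, a compatible family of maps $V_{j,v}\to M_v/V_{j,v}$ that kill
$U_{j,v}$. Such a family comes from an endomorphism of $M_v$ in $\sW$, unique
modulo $\sV$. This embeds $H$ in $H^0_*((\sW/\sV)(M,\bar M))$. By
(\ref{eq:exact}),
\[
\dim H\le\dim H^0_*({\mathsf Q}(M,\bar M))+h^0({\mathsf E}(M,\bar M))\le f+\eta .
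\]
In the last step, the first term is bounded by specializing $\bar M$ to $M$, and
the second equals $\eta$ because the pair $(M,\bar M)$ is general. The lemma now
gives
\begin{equation}\label{eq:coker}
\kappa+r\le n+N-d'+f+\eta .
\end{equation}

Substituting (\ref{eq:index}), (\ref{eq:ker}) and (\ref{eq:coker}) into
(\ref{eq:D}), we obtain
\[
D\le d'+\delta(V)+\kappa-f-\eta\le n+N-(1+\dots+k)=m_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cY$ be the total space of $\cR$. It is smooth of dimension $n+N$, each of
its points gives a decorated flag, and the interior decorated flags form a dense
open subset. The solutions of (\ref{eq:system}) in $\cY$ form a fiber of a
morphism $\cY\to\C^{n+N}$. A general fiber is finite, reduced and interior.
Since the $q_j$ are general, this holds for our fiber whenever $\eps$ avoids a
certain hypersurface, and hence for $\eps_1\ll\dots\ll\eps_{n-1}\ll1$.

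Where $\mu_j<\infty$, let $v_j\in V_j$ be the unique vector with
$\Phi_j(v_j)=q_j$. For $0\le k<n$ define
\[
s_k=\big(\Phi_0(x)-q_0;\ y_1,\dots,y_k,\ y_{k+1}-\eps_{k+1}v_{k+1},\dots,
y_{n-1}-\eps_{n-1}v_{n-1}\big).
\]
This is a holomorphic section of $\cO^n\oplus\cS$ wherever $\mu_j<\infty$ for
all $j>k$. That set contains the closure of the relatively compact open set
\[
O_k=\{\,|x|<\Lambda,\ \ \mu_j<\Lambda\text{ for all }j>k\,\}\subset\cY .
\]
If a section $s$ has no zero on $\partial O_k$, write $e(s,O_k)$ for its Euler
number on $O_k$. The zeros of $s_0$ in $O_0$ are the $\Lambda$-bounded solutions
of (\ref{eq:system}), and each has index $+1$. So we must show that
$e(s_0,O_0)=(-1)^dC_{\sigma,\rho}^\pi$.

We start with $s_{n-1}$. Homogenizing extends it to a section of
$(\cO^n\oplus\cS)\otimes\cO(1)$ on the bundle of lines
${\mathbb P}(\cR\oplus\cO)$. By Theorem~\ref{thm:dim}, the families $x$ occurring
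in $\cY$ with all $y_j=0$ form a cone of dimension at most $n$. A general
$\Phi_0$ vanishes on this cone only at the origin, so the section has no zeros
at infinity. Put $\omega=c_1(\cO(1))$. For large $\Lambda$,
Theorem~\ref{thm:chern} gives
\begin{equation}\label{eq:start}
e(s_{n-1},O_{n-1})=\int_{{\mathbb P}(\cR\oplus\cO)}\sum_ic_i(\cS)\,\omega^{n+N-i}
=\int_Y\frac{c(\cS)}{c(\cR)}=(-1)^dC_{\sigma,\rho}^\pi .
\end{equation}

Next let $1\le k<n$. Every zero of $s_k$ gives a point in the fiber of
\[
\Sigma_k\to\C^{m_k},\qquad
(V_k,\dots,V_{n-1},x)\mapsto\big(\Phi_0(x),(\Phi_j(y_j))_{j>k}\big)
\]
over $(q_0,(\eps_jq_j)_{j>k})$. By Theorem~\ref{thm:dim}, this fiber is finite
for $\eps$ outside a hypersurface. So $V_k$ takes only finitely many values on
the zeros of $s_k$. These values are algebraic functions of
$\eps_{k+1},\dots,\eps_{n-1}$. Letting these variables tend to zero in that
order, we get finitely many limits in the Grassmannian. The limits do not depend
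on $\Phi_k$, so a general $\Phi_k$ is injective on each of them. Choose $\Lambda$
larger than the value of $\mu_k$ at all these limits, for every $k$. Then, for
$\eps_{k+1}\ll\dots\ll\eps_{n-1}\ll1$,
\begin{equation}\label{eq:mu}
\mu_k<\Lambda\quad\text{at every zero of }s_k .
\end{equation}

Now descend on $k$, assuming that $s_k$ has no zero on $\partial O_k$. By
(\ref{eq:mu}), all its zeros in $\overline{O_k}$ lie in $O_{k-1}$. So it has no
zero on the compact set $\partial O_{k-1}$, and $e(s_k,O_k)=e(s_k,O_{k-1})$. On
$\overline{O_{k-1}}$ the section $s_{k-1}$ differs from $s_k$ by $\eps_kv_k$, and
$|v_k|\le\Lambda|q_k|$. For small enough $\eps_k$, it therefore has no zero on
$\partial O_{k-1}$ and has the same Euler number. Thus
$e(s_0,O_0)=e(s_{n-1},O_{n-1})$, and (\ref{eq:start}) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
At a spanning point of $\cY$, varying $\alpha$ and $q_0$ moves $s_{n-1}$ in every
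direction of the fiber of $\cO^n\oplus\cS$. So for general data the spanning
zeros of $s_{n-1}$ are finite in number, nondegenerate and interior. The
$\mu_j$ are finite at these points, because the $\Phi_j$ are general. Hence, for
large $\Lambda$, they deform to distinct $\Lambda$-bounded zeros of $s_0$. This
gives the inequality. If $s_{n-1}$ has no other zeros, (\ref{eq:start}) gives
equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twist}]
Write $\cR=\cR^1\oplus\cR^2\oplus\cR^3$, with $\cR^i$ defined on $Z_{w_i}(F^i)$.
Let $g_i\in H^*(\Fl)$ be the pushforward of $1/c(\cR^i)$. By
Theorem~\ref{thm:chern},
$(-1)^d\widetilde C_{\sigma,\rho}^\pi=\int g_1g_2g_3$. The stated formula holds
with $a$ and $b$ defined by
$g_1=\sum a_\sigma^{\sigma'}[X_{\sigma'}]$ and
$g_3=\sum b^\pi_{\pi'}[\Omega_{\pi'}]$.

Each monotone lattice path from $(0,0)$ to $(n,n)$ in the array $(V_{j,a})$
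gives a complete flag. Our construction of $Z_w(F)$ passes from $F$ to $V$
through such flags, changing at most one subspace at a time. So $g_i$ is
obtained from the class of a point by $O(n^2)$ operations. Each is a divided
difference, or multiplication by the sum of all complete symmetric polynomials
in the Chern roots of some $V_j^*$. A divided difference sends a Schubert class
to a Schubert class or to zero. The multiplications are given by the Pieri
rule~\cite{So}, which counts chains in Bruhat order. Hence $a$ and $b$ count
sequences of permutations that can be checked in polynomial time.
\end{proof}

\noindent
{\bf Towards a combinatorial rule.}
Pullback of structure sheaves extends Theorem~\ref{thm:main} to all partial flag
varieties of type $A$. Two obstacles separate it from a rule in $\#{\rm P}$.
One must choose the general data explicitly, as is already the case in
cohomology~\cite{HY}. One must also bound how small the $\eps_j$ need to be. We
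have not shown that polynomially many bits suffice for them, so we do not claim
that $|C_{\sigma,\rho}^\pi|$ lies in $\#{\rm P}/{\rm poly}$.

\begin{thebibliography}{BEST}

\bibitem[Be]{Be} P.~Belkale, \emph{Geometric proofs of Horn and saturation
conjectures}, J. Algebraic Geom. 15 (2006), 133--173.

\bibitem[BEST]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng,
\emph{Tautological classes of matroids}, Invent. Math. 233 (2023), 951--1039.

\bibitem[Br1]{Br1} M.~Brion, \emph{Positivity in the Grothendieck group of
complex flag varieties}, J. Algebra 258 (2002), 137--159.

\bibitem[Br2]{Br2} M.~Brion, \emph{Lectures on the geometry of flag varieties},
in Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005,
33--85.

\bibitem[Bu]{Bu} A.~Buch, \emph{A Littlewood--Richardson rule for the
$K$-theory of Grassmannians}, Acta Math. 189 (2002), 37--78.

\bibitem[DSW]{DSW} H.~Derksen, A.~Schofield and J.~Weyman, \emph{On the number
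of subrepresentations of a general quiver representation}, J. London Math. Soc.
76 (2007), 135--147.

\bibitem[HY]{HY} R.~Hodges and H.~Yin, \emph{A Schubert sandwich:
$\#{\rm P}$-hardness and conditional completeness}, arXiv:2612.11453.

\bibitem[Hu]{Hu} D.~Huang, \emph{Schubert products for permutations with
separated descents}, Int. Math. Res. Not. (2023).

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate},
Compositio Math. 28 (1974), 287--297.

\bibitem[KY]{KY} A.~Knutson and A.~Yong, \emph{A formula for $K$-theory
truncation Schubert calculus}, Int. Math. Res. Not. (2004), 3741--3756.

\bibitem[KZ1]{KZ1} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and
integrability I: invariant trilinear forms}, arXiv:1706.10019.

\bibitem[KZ3]{KZ3} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and
integrability III: separated descents}, arXiv:2306.13855.

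\bibitem[Ko]{Ko} M.~Kogan, \emph{RC-graphs and a generalized
Littlewood--Richardson rule}, Int. Math. Res. Not. (2001), 765--782.

\bibitem[Le]{Le} C.~Lenart, \emph{Noncommutative Schubert calculus and
Grothendieck polynomials}, Adv. Math. 143 (1999), 159--183.

\bibitem[LS]{LS} C.~Lenart and F.~Sottile, \emph{A Pieri-type formula for the
$K$-theory of a flag manifold}, Trans. Amer. Math. Soc. 359 (2007), 2317--2342.

\bibitem[Ma]{Ma} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson
varieties}, Comment. Math. Helv. 73 (1998), 603--636.

\bibitem[PR]{PR} I.~Pak and C.~Robichaux, \emph{Vanishing of Schubert
coefficients in probabilistic polynomial time}, arXiv:2509.16467.

\bibitem[Sc]{Sc} A.~Schofield, \emph{General representations of quivers},
Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem[So]{So} F.~Sottile, \emph{Pieri's formula for flag manifolds and
Schubert polynomials}, Ann. Inst. Fourier 46 (1996), 89--110.

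\end{thebibliography}

\end{document}
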